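\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\m}{\mathfrak m}

\title{A Vanishing Theorem for Test Ideals\\ and Extremal Singularities of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the test ideals of a projective hypersurface with isolated singularities satisfy Nadel's vanishing theorem, in every characteristic, up to an explicit and essentially optimal error term. A local form of this theorem gives a characteristic $p$ version of the de Fernex--Ein--Musta\c{t}\u{a} bound for arbitrary polynomials, homogeneous or not. We use it to find the smallest $F$-pure threshold in each degree, together with all polynomials attaining it, when the singular locus has large codimension; in characteristic two, this covers all normal hypersurfaces. Finally, we construct smooth hypersurfaces of degree $p^e-1$ that are substantially more singular than the Fermat hypersurface.
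\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $k$ be an algebraically closed field of characteristic $p>0$. How bad can a point of a hypersurface of degree $d$ over $k$ be, if the hypersurface is smooth outside a small set?

Over the complex numbers, the answer comes from a vanishing theorem. De Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM} showed that a form of degree $d$, whose singular locus has codimension $c$ in the ambient space, has log canonical threshold at least $\min(1,\frac cd)$.

In characteristic $p$, the corresponding invariant is the {\it $F$-pure threshold}. Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt \cite{KKP} proved that a reduced form has $F$-pure threshold at least $\frac1{d-1}$. This is the case $c=2$ of our question. Their bound is attained exactly by the {\it Frobenius forms}: those of degree $q+1$ in $\m^{[q]}=\langle x_1^q,\dots,x_n^q\rangle$, for $q$ a power of $p$. As they point out, a Frobenius form can have an isolated singularity in any number of variables, so the complex bound fails badly. This leaves open what should replace that bound, and what should replace the Frobenius forms in other degrees.

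Our first theorem addresses both points. The polynomial need not be homogeneous, and there is no restriction on the characteristic.

\begin{theorem}\label{intro1}
Let $f\in k[x_1,\dots,x_n]$ be a polynomial of degree $d\geq3$ vanishing at the origin. Suppose that, at the origin, the singular locus of $f$ has codimension at least $c\geq 3$ in $\mathbb A^n$. Let $q$ be the power of $p$ with $q<d\leq pq$. Then
\begin{equation}\label{bound}
\fpt(f)\ \geq\ \min\left\{\frac1q,\ \ \frac1{pq}\left\lceil\frac{cpq-(c-1)(d-1)}{d}\right\rceil\right\}.
\end{equation}
This bound is attained whenever $d$ divides $pq+1$, and whenever the minimum is $\frac1q$. The minimum is $\frac1q$ if $p=2$, and also if $c>(d-1)^2$; in that case equality holds exactly when $f\in\m^{[q]}$.
\end{theorem}

Thus the two terms of the complex bound change in different ways. The term $\frac cd$ loses a fraction of at most $\frac{d-1}{pq}$ of its value, while the term $1$ drops all the way to $\frac1q$. Theorem \ref{intro1} combines Corollary \ref{rounded} and Theorem \ref{extremal}. The method controls all $F$-jumping numbers, not just the first. For example, if $c>d^2-d$, then {\it every} $F$-jumping number is a multiple of $\frac1q$, however many variables there are (Corollary \ref{stable}).

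As in characteristic zero, the source of the bound is a vanishing theorem. The simplest case to state is the following.

\begin{theorem}\label{intro2}
Let $X\subset\mathbb P^n_k$, with $n\geq2$, be a hypersurface of degree $d\geq2$ with isolated singularities, and let $0\leq t<1$. Then the test ideal $\tau(tX)$ satisfies
$$
H^i\big(\mathbb P^n,\ \tau(tX)\otimes\mathcal O(m)\big)=0
\quad\text{for all } i>0 \text{ and all } m>dt-n-1+\frac{(n-1)(d-1)}{p}.
$$
\end{theorem}

Without the last summand, this is Nadel's vanishing theorem for multiplier ideals \cite[9.4.8]{Laz}. Frobenius forms show that the summand cannot, in general, be lowered by more than $\frac1p$ (Remark \ref{optimal}). We use no resolution of singularities, and we do not assume that the singularities of $X$ lift to characteristic zero. The full statement, Theorem \ref{vanishing}, allows non-isolated singularities. It also divides the error by any power $q$ of $p$, at the price of ignoring the jumps at multiples of $\frac1q$.

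The bound (\ref{bound}) is weakest when $d$ lies just below a power of $p$. One might expect these degrees to be tame: the Fermat curve of degree $d=p^e-1$ has $F$-pure threshold $\frac3d$, as it would over $\mathbb C$. Our last theorem shows that they are not.

\begin{theorem}\label{intro3}
Let $p$ be odd and $p^e\geq192$. There is a smooth plane curve of degree $d=p^e-1$ whose equation has $F$-pure threshold $\frac2{d+1}$. For each prime $p\geq193$, there is a smooth hypersurface of degree $d=p-1$ in $3(d-1)$ variables whose coordinate ring is not $F$-pure.
\end{theorem}

By contrast, $2(d-1)$ variables always force $F$-purity when $p\geq 2d-1$ (Corollary \ref{pure}).

\subsection{Comparison to earlier bounds}\label{compare}
The idea of differentiating a containment $f^a\in\m^{[p^e]}$ goes back to Fedder \cite{Fed}. Bhatt and Singh used it to obtain the estimate closest to ours \cite[Lemma 3.3]{BS}; see also \cite{HNWZ} for other gradings and \cite{Can} for complete intersections. For a {\it homogeneous} $f$ of degree prime to $p$, inequality (\ref{bound}) can be deduced from their lemma by passing to a general linear section, and we claim no new idea in that case. Their argument needs a small power of $\m$ inside the Jacobian ideal. For a non-homogeneous polynomial, the least such power can be exponential in $n$ (Remark \ref{exponential}). We replace it by an interpolation theorem, which also treats all test ideals, and all singular points, at once.

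The Jacobian ideal was compared with test ideals in \cite{KLZ}. Baily \cite{Bai} gives a bound of de Fernex--Ein--Musta\c{t}\u{a} type for homogeneous ideals in terms of the height of the test ideal. Svoray \cite{Svo} conjectures a bound for isolated singularities in terms of the Milnor number, and proves it in several cases. We do not prove that conjecture.

\subsection{What is not proved}
We fall short of finding the smallest $F$-pure threshold for all $(p,d,c)$. It is at most $\min(\frac1q,\frac cd)$ by Lemma \ref{examples}, so Theorem \ref{intro1} determines it up to a factor of $1-\frac{d-1}{pq}$. This factor is poor when $d$ is close to $pq$. In that range, for odd $p$, we do not know whether $\fpt(f)\geq\min(\frac1q,\frac{\varepsilon c}{d})$ for some absolute constant $\varepsilon>0$. The examples of Section \ref{Critical} show that $\varepsilon$ could not exceed $\frac13$.

\section{Background on Test Ideals}

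Throughout, $S=k[x_1,\dots,x_n]$ and $\m=\langle x_1,\dots,x_n\rangle$. The letters $q$ and $Q$ denote powers of $p$, possibly $p^0$. For a real number $D$, we write $S_{\leq D}$ for the space of polynomials of degree at most $D$, which is zero if $D<0$. The local ring of $S$ at a point $y\in\mathbb A^n$ is $S_y$.

The {\bf singular locus} of a non-constant $f\in S$ is the zero set of
$$
J=\left\langle f,\ \frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_n}\right\rangle .
$$
Its codimension is always measured in $\mathbb A^n$. When we say that it is at least $c$ at a point, we understand that $1\leq c\leq n$, and we allow the point to lie outside the singular locus.

Let $\Phi_Q:S\to S$ be the additive map defined on terms by
$$
\Phi_Q\big(\lambda\, x_1^{Qb_1+Q-1}\cdots x_n^{Qb_n+Q-1}\big)=\lambda^{1/Q}x_1^{b_1}\cdots x_n^{b_n},
$$
and sending all other terms to zero.

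\begin{lemma}\label{trace}
For all $g,h\in S$:
\begin{enumerate}
\item $\Phi_Q(g^Qh)=g\,\Phi_Q(h)$. In particular, $\Phi_Q$ extends to each $S_y$.
\item $\Phi_Q(\partial h/\partial x_i)=0$, provided $Q\geq p$.
\item If $h\in S_{\leq D}$, then $\Phi_Q(h)$ has degree at most $\frac{D-n(Q-1)}{Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three can be checked on terms. For (2), note that a term of $\partial h/\partial x_i$ whose $x_i$-exponent is $-1$ modulo $Q$ has coefficient divisible by $p$.
\end{proof}

\begin{definition}\label{testideal}
For an integer $a\geq0$, the {\bf test ideal} of $f$ with exponent $a/Q$ is
$$
\tau(f^{a/Q})=\Phi_Q(f^aS).
$$
For real $t\geq0$, the ideal $\tau(f^t)$ is the common value of $\tau(f^{\lceil tQ\rceil/Q})$ for all large $Q$. A number $\lambda>0$ is an {\bf $F$-jumping number} of $f$ at $y$ if $\tau(f^\lambda)S_y\neq\tau(f^s)S_y$ for all $s<\lambda$.
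\end{definition}

That this is well defined, and agrees with the usual definition, is shown in \cite{BMS1} and \cite[Lemma 2.1]{BMS2}. We need the following facts from these papers.

\begin{proposition}\label{basic}
The ideals $\tau(f^t)$ decrease as $t$ grows, commute with localization, and satisfy $\tau(f^{t+1})=f\,\tau(f^t)$. If $f\in\m$, then the $F$-pure threshold $\fpt(f)$ is the smallest $F$-jumping number of $f$ at the origin, and
$$
\fpt(f)\leq \frac aQ\quad\text{if and only if}\quad f^a\in\m^{[Q]}.
$$
\end{proposition}

For a hypersurface $X\subset\mathbb P^n$, the test ideals of its local equations glue to the sheaf $\tau(tX)$.

\section{A Vanishing Theorem}

The goal of this section is the following theorem, from which Theorem \ref{intro2} will follow.

\begin{theorem}\label{vanishing}
Let $f\in S$ have degree $d\geq2$, let $q$ be any power of $p$, and let $t\geq0$. Set
$$
t_0=\frac{\lfloor qt\rfloor}{q}\qquad\text{and}\qquad D_c(t)=dt-c+\frac{(c-1)(d-1)}{pq}.
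$$
\begin{enumerate}
\item If the singular locus of $f$ is finite, then $\tau(f^{t_0})/\tau(f^t)$ is spanned, as a $k$-vector space, by elements of $\tau(f^{t_0})$ of degree at most $D_n(t)$.
\item If the singular locus of $f$ has codimension at least $c$ at a point $y$, then the $S_y$-module $\tau(f^{t_0})S_y/\tau(f^t)S_y$ is generated by elements of $\tau(f^{t_0})$ of degree at most $D_c(t)$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first is integration by parts; it is the form in which we use the idea of \cite{Fed} and \cite{BS}.

\begin{lemma}\label{parts}
If $Q\geq p$ and $a\geq1$ is not divisible by $p$, then $\Phi_Q(f^{a-1}J)\subset\tau(f^{a/Q})$. The same holds after localizing.
\end{lemma}

\begin{proof}
Multiples of $f$ cause no difficulty. For any $h\in S$, Lemma \ref{trace}(2) applied to $f^ah$ gives
$$
a\,\Phi_Q\left(f^{a-1}\frac{\partial f}{\partial x_i}\,h\right)=-\Phi_Q\left(f^a\frac{\partial h}{\partial x_i}\right)\in\tau(f^{a/Q}),
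$$
and $a$ is a unit. For the last statement, write fractions with $Q$-th powers as denominators and use Lemma \ref{trace}(1).
\end{proof}

The second says that the isolated zeros of $n$ polynomials can be interpolated in low degree, whatever their multiplicities, and whatever happens elsewhere. Results of this kind are due to Chardin and Philippon \cite{CP}. We include a proof using the Bezoutian, following Scheja and Storch \cite{SS}.

\begin{lemma}\label{interpolation}
Let $g_1,\dots,g_n\in S$ have degrees at most $e_1,\dots,e_n$, where each $e_i\geq1$. Let $\Sigma$ be a set of isolated points of $\mathbb V(g_1,\dots,g_n)$, and put
$$
B=\prod_{y\in\Sigma}S_y/\langle g_1,\dots,g_n\rangle,\qquad \sigma=\sum_{i=1}^n(e_i-1).
$$
Then the natural map $S_{\leq\sigma}\to B$ is surjective.
\end{lemma}

\begin{proof}
The ring $B$ is a finite dimensional quotient of $S$. Let $u_j\in B$ be the image of $x_j$. Since $g_i(u_1,\dots,u_n)=0$, in the ring $S\otimes_kB=B[x_1,\dots,x_n]$ we can write
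$$
g_i=\sum_{j=1}^n g_{ij}\,(x_j-u_j),
$$
where $g_{ij}$ has degree at most $e_i-1$ in the $x$'s. So $\Delta=\det(g_{ij})$ lies in $S_{\leq\sigma}\otimes_kB$.

Let $I\subset B\otimes_kB$ be the ideal generated by the images of the $x_j-u_j$. We claim that the image of $\Delta$ generates the annihilator of $I$. Cramer's rule shows that it annihilates $I$, and we can check the claim at each maximal ideal $(y,y')\in\Sigma\times\Sigma$. If $y\neq y'$, then $I$ becomes the unit ideal and its annihilator is zero. If $y=y'$, then the $g_i$ and the $x_j-u_j$ are two systems of parameters in the corresponding local ring of $B[x_1,\dots,x_n]$. That ring is Cohen--Macaulay, so both are regular sequences. The claim is then the standard linkage formula \cite[2.3.10]{BH}
$$
\langle g_1,\dots,g_n\rangle:\langle x_1-u_1,\dots,x_n-u_n\rangle=\langle g_1,\dots,g_n,\Delta\rangle .
$$

Now let $B^*=\operatorname{Hom}_k(B,k)$, and identify $B\otimes_kB$ with $\operatorname{Hom}_k(B^*,B)$ by letting $b\otimes b'$ act as $\lambda\mapsto\lambda(b')b$. The annihilator of $I$ corresponds to $\operatorname{Hom}_B(B^*,B)$. Because $B$ is a product of Artinian complete intersections, $B^*\cong B$ as $B$-modules. Hence every generator of $\operatorname{Hom}_B(B^*,B)$ is an isomorphism, and in particular $\Delta:B^*\to B$ is surjective. But its image lies in the image of $S_{\leq\sigma}$.
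\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We first reduce to a single small step in the exponent. Replacing $t$ by $\lceil tQ\rceil/Q$ for large $Q$ changes neither $\tau(f^t)$, nor $t_0$, nor the integer part of $D_c(t)$. So we may assume that
$$
t=t_0+\frac{b_1}{pq}+\frac{b_2}{p^2q}+\dots+\frac{b_r}{p^rq},\qquad 0\leq b_i\leq p-1 .
$$
Pass from $t_0$ to $t$ by raising the first digit from $0$ to $b_1$, one unit at a time, then the second, and so on. Each step goes from $\frac{a-1}Q$ to $\frac aQ$, where
\begin{equation}\label{step}
Q\geq pq,\qquad p\nmid a,\qquad \frac aQ\leq t .
\end{equation}
The corresponding test ideals filter $\tau(f^{t_0})/\tau(f^t)$. So it suffices to prove both statements, with the same degree bounds, for each quotient $\tau'/\tau$, where
$$
\tau'=\tau(f^{(a-1)/Q})=\Phi_Q(f^{a-1}S)\qquad\text{and}\qquad\tau=\tau(f^{a/Q}).
$$

Set $c=n$ in case (1). In both cases, define
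$$
\sigma=(d-1)+(c-1)(d-2)+(n-c)(Q-1)\qquad\text{and}\qquad V=\Phi_Q(f^{a-1}S_{\leq\sigma})\subset\tau' .
$$
By Lemma \ref{trace}(3) and (\ref{step}), the elements of $V$ have degree at most
$$
\frac{d(a-1)+\sigma-n(Q-1)}{Q}=\frac{da}{Q}-c+\frac{(c-1)(d-1)}{Q}\ \leq\ D_c(t).
$$
It remains to show that $V$ spans, respectively generates, the quotient.

For (1), let $\Sigma$ be the singular locus. At each $y\in\Sigma$, the partial derivatives of $f$ generate an ideal primary to the maximal ideal of the $(n-1)$-dimensional ring $S_y/\langle f\rangle$. So $n-1$ general $k$-linear combinations $g_1,\dots,g_{n-1}$ of them form a system of parameters in each of these finitely many rings. Apply Lemma \ref{interpolation} to $f,g_1,\dots,g_{n-1}$. The ring $B$ surjects onto $S/J$, so $S=S_{\leq\sigma}+J$. Multiplying by $f^{a-1}$ and applying $\Phi_Q$, Lemma \ref{parts} gives $\tau'=V+\tau$.

For (2), if $y$ is not in the singular locus, then $JS_y=S_y$, and the quotient is zero by Lemma \ref{parts}. Otherwise, let $\ell_1,\dots,\ell_{n-c}$ be general polynomials of degree one vanishing at $y$. The ring $S_y/\langle f,\ell_1,\dots,\ell_{n-c}\rangle$ has dimension $c-1$, and by our hypothesis the partial derivatives of $f$ generate an ideal primary to its maximal ideal. So for general linear combinations $g_1,\dots,g_{c-1}$ of the partial derivatives, $y$ is an isolated common zero of the $n$ polynomials
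$$
f,\ \ g_1,\dots,g_{c-1},\ \ \ell_1^Q,\dots,\ell_{n-c}^Q .
$$
Lemma \ref{interpolation} now gives
$$
S_y=S_{\leq\sigma}+JS_y+\langle\ell_1^Q,\dots,\ell_{n-c}^Q\rangle S_y .
$$
Multiply by $f^{a-1}$ and apply $\Phi_Q$. By Lemmas \ref{parts} and \ref{trace}(1),
$$
\tau'S_y=V+\tau S_y+\langle\ell_1,\dots,\ell_{n-c}\rangle\,\tau'S_y .
$$
Nakayama's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
Take $q=1$, so that $t_0=0$ and $\tau(f^{t_0})=S$ for any affine equation $f$ of $X$. As we saw in the last proof, $\tau(tX)$ is then trivial away from the singular points of $X$. So it defines a finite subscheme $Z\subset\mathbb P^n$.

Choose a general hyperplane as the hyperplane at infinity; it misses the singular points. Let $f$ be the equation of $X$ in the remaining affine space. The hypothesis on the integer $m$ says that $m\geq\lfloor D_n(t)\rfloor$. By Theorem \ref{vanishing}(1), the map
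$$
H^0(\mathbb P^n,\mathcal O(m))=S_{\leq m}\longrightarrow S/\tau(f^t)=H^0(Z,\mathcal O_Z(m))
$$
is surjective. Since $m>-n-1$, the sheaf $\mathcal O(m)$ has no higher cohomology, and neither does $\mathcal O_Z(m)$. The long exact sequence in cohomology gives the result.
\end{proof}

\begin{remark}\label{optimal}
Let $X\subset\mathbb P^n$ be the cone defined by the Frobenius form $x_1^{p+1}+\dots+x_n^{p+1}$, and let $t=\frac1p$. Then $\tau(tX)$ vanishes at the vertex, so $H^1(\tau(tX)\otimes\mathcal O(-1))\neq0$. Theorem \ref{intro2} gives vanishing for $m>-1+\frac1p$. So here the error term is correct to within $\frac1p$.
\end{remark}

\begin{remark}\label{exponential}
In the homogeneous case, interpolation in low degree means that $J$ contains a low power of $\m$. In general it does not. For
$$
f=(x_1-x_2^r)^2+\dots+(x_{n-1}-x_n^r)^2+x_1^{2r},
$$
restricting to the curve $x_i=x_{i+1}^r$ shows that $x_n^N\notin J$ for $N<(2r-1)r^{n-1}$.
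\end{remark}

\section{Lower Bounds on $F$-jumping Numbers}

There are no non-zero polynomials of negative degree. This turns Theorem \ref{vanishing} into a lower bound.

\begin{theorem}\label{jumping}
Let $f\in S$ have degree $d\geq2$, with singular locus of codimension at least $c$ at $y$, and let $q$ be any power of $p$. Then every $F$-jumping number $\lambda$ of $f$ at $y$ is either a multiple of $\frac1q$, or satisfies
\begin{equation}\label{jumpbound}
\lambda\ \geq\ \frac cd-\frac{(c-1)(d-1)}{dpq}.
\end{equation}
\end{theorem}

\begin{proof}
Take $t=\lambda$ in Theorem \ref{vanishing}(2). If $\lambda$ is not a multiple of $\frac1q$, then $t_0<\lambda$, so the module considered there is not zero. Hence $D_c(\lambda)\geq0$, which is (\ref{jumpbound}).
\end{proof}

Applying the theorem to two consecutive powers of $p$ allows us to round up.

\begin{corollary}\label{rounded}
Let $f\in\m$ have degree $d\geq2$, with singular locus of codimension at least $c\geq3$ at the origin. Then inequality (\ref{bound}) holds for every power $q$ of $p$.
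\end{corollary}

\begin{proof}
Write $\lambda=\fpt(f)$, $Q=pq$, and $b=\frac{cQ-(c-1)(d-1)}d$. We may assume that $\lambda<\frac1q$, and must show that $Q\lambda\geq\lceil b\rceil$. Theorem \ref{jumping} gives $Q\lambda\geq b$, which suffices if $Q\lambda$ is an integer. If it is not, apply Theorem \ref{jumping} with $Q$ in place of $q$. Since $(c-1)(1-\frac1p)\geq1$, we get
$$
Q\lambda\ \geq\ b+(c-1)\left(1-\frac1p\right)\frac{d-1}d\ \geq\ b+\frac{d-1}d .
$$
The right side is at least $\lceil b\rceil$, because $db$ is an integer.
\end{proof}

\begin{corollary}\label{stable}
Let $q<d\leq pq$, and let $f$ have degree $d$, with singular locus of codimension at least $c>d^2-d$ at $y$. Then
$$
\tau(f^t)S_y=\tau(f^{\lfloor qt\rfloor/q})S_y\qquad\text{for all }t\geq0 .
$$
In particular, every $F$-jumping number of $f$ at $y$ is a multiple of $\frac1q$.
\end{corollary}

\begin{proof}
By Proposition \ref{basic}, we may assume $t<1$. Since $c-d\geq(d-1)^2$ and $pq-d+1\geq1$,
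$$
pq\,D_c(t)<pq\,D_c(1)=(d-1)^2-(c-d)(pq-d+1)\leq0 .
$$
Now apply Theorem \ref{vanishing}(2).
\end{proof}

\begin{remark}
The case $c=2$ of Theorem \ref{jumping} recovers \cite[Theorem 1.1]{KKP}. Let $f$ be a reduced form of degree $d\geq3$, let $q<d\leq pq=Q$, and suppose $\fpt(f)\leq\frac1{d-1}$. With $Q$ in place of $q$, the right side of (\ref{jumpbound}) is $\frac2d-\frac{d-1}{dpQ}>\frac3{2d}\geq\frac1{d-1}$. So $\fpt(f)$ is a multiple of $\frac1Q$. If $Q=d$, this forces $\fpt(f)=\frac1Q$, so that $f$ is a $Q$-th power, which is absurd. Thus $Q\geq d+1$. The right side of (\ref{jumpbound}) for $q$ itself then exceeds $\frac1{d-1}$, unless $(d,Q)=(3,4)$, when it equals $\frac1{d-1}=\frac1q$. In all cases $\fpt(f)\geq\frac1q$. Hence $d=q+1$ and $\fpt(f)=\frac1q$, that is, $f\in\m^{[q]}$.
\end{remark}

\section{Extremal Singularities of Every Degree}

We now finish the proof of Theorem \ref{intro1}. In this section, $d\geq3$, and $q$ is the power of $p$ with $q<d\leq pq$. We first check that $\m^{[q]}$ contains isolated singularities of degree $d$.

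\begin{lemma}\label{examples}
For each $c\geq2$, there is a form $f\in\m^{[q]}$ of degree $d$ in $c$ variables with an isolated singularity. It satisfies $\fpt(f)\leq\min(\frac1q,\frac cd)$.
\end{lemma}

\begin{proof}
If $p\nmid d$, take the Fermat form $x_1^d+\dots+x_c^d$. If $p\mid d$, take
$$
f=x_1^{d-1}x_2+\dots+x_{c-1}^{d-1}x_c+x_c^d .
$$
Here $\partial f/\partial x_c=x_{c-1}^{d-1}$, and $\partial f/\partial x_i=x_{i-1}^{d-1}-x_i^{d-2}x_{i+1}$ for $1<i<c$. So at a singular point $x_{c-1},\dots,x_1$ vanish in turn, and then $f=0$ forces $x_c=0$. Both forms lie in $\m^{[q]}$, because $d-1\geq q$. The bounds follow from Proposition \ref{basic}, since every form of degree at least $cQ$ in $c$ variables lies in $\m^{[Q]}$.
\end{proof}

\begin{theorem}\label{extremal}
Fix $c\geq3$. Consider all polynomials $f\in\m$ of degree $d$, in any number of variables, whose singular locus has codimension at least $c$ at the origin.
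\begin{enumerate}
\item The minimum in (\ref{bound}) is $\frac1q$ if and only if
\begin{equation}\label{range}
c\,(pq-d+1)>d(p-2)+1 .
\end{equation}
In this case, the smallest $F$-pure threshold is $\frac1q$, and it is attained exactly by those $f$ in $\m^{[q]}$.
\item Condition (\ref{range}) holds if $p=2$, and it holds for all $p$ if $c>(d-1)^2$.
\item If $d$ divides $pq+1$, then equality holds in (\ref{bound}) for $x_1^d+\dots+x_c^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b=\frac{cpq-(c-1)(d-1)}d=\frac{c(pq-d+1)+d-1}d$. The minimum in (\ref{bound}) is $\frac1q$ if and only if $b>p-1$, and this is (\ref{range}). The rest of (1) follows from Corollary \ref{rounded}, Proposition \ref{basic} and Lemma \ref{examples}.

For (2), the case $p=2$ is clear. Suppose $c>(d-1)^2$. If $p\leq d$, the right side of (\ref{range}) is at most $(d-1)^2$. If $p>d$, then $q=1$, and (\ref{range}) can be rewritten as
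\begin{equation}\label{range1}
c>d+\frac{d^2-3d+1}{p-d+1},
\end{equation}
whose right side is again at most $(d-1)^2$.

For (3), write $pq+1=rd$. Then $b=c(r-1)+1-\frac1d$, so $\lceil b\rceil=c(r-1)+1$. Every monomial of $(x_1^d+\dots+x_c^d)^{\lceil b\rceil}$ is divisible by some $x_i^{rd}$, and so lies in $\m^{[pq]}$. Thus the $F$-pure threshold is at most $\frac{\lceil b\rceil}{pq}$. It is also at most $\frac1q$, by Lemma \ref{examples}.
\end{proof}

Recall that a hypersurface is $F$-pure at the origin exactly when its equation has $F$-pure threshold one.

\begin{corollary}\label{pure}
If $p\geq2d-1$, then every hypersurface of degree $d$ in $\mathbb A^n$ whose singular locus has codimension at least $2d-2$ is $F$-pure. When $p=2d-1$, codimension $2d-3$ does not suffice.
\end{corollary}

\begin{proof}
Translate any given point to the origin. The right side of (\ref{range1}) is at most $2d-3+\frac1d$, so Theorem \ref{extremal}(1) applies, with $q=1$. If $p=2d-1$, then by Theorem \ref{extremal}(3) the Fermat form in $2d-3$ variables has $F$-pure threshold $\frac{2d-2}p<1$.
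\end{proof}

\section{Degrees Just Below a Power of $p$}\label{Critical}

In this section we prove Theorem \ref{intro3}. It comes from an ideal that is generated in degree less than $Q$ and has no zeros in $\mathbb P^2$, yet has square zero modulo $\m^{[Q]}$.

\begin{theorem}\label{squarezero}
Let $p$ be odd, and let $Q\geq192$ be a power of $p$. There is an $\m$-primary ideal $I\subset k[x,y,z]$, generated by forms of degree $Q-2$, such that $I^2\subset\langle x^Q,y^Q,z^Q\rangle$.
\end{theorem}

We look for generators of the shape $x^QA$, $y^QB$ and $z^QC$, where $A$, $B$ and $C$ have negative degree. Call a Laurent polynomial {\bf simple} if each of its terms has at most one negative exponent. The product of $x^QA$ and $y^QB$ lies in $\m^{[Q]}$ as soon as $AB$ is simple.

\begin{lemma}\label{laurent}
For $p$ odd, there are homogeneous Laurent polynomials
$$
A,\,A'\in k[x^{\pm1},y,z],\qquad B\in k[x,y^{\pm1},z],\qquad C\in k[x,y,z^{\pm1}]
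$$
of degree $-1$, with all exponents at least $-48$, such that
\begin{enumerate}
\item the products $AB$, $AC$, $BC$, $A'B$ and $A'C$ are simple;
\item at each point of $\mathbb P^2$, either $x\neq0$ and one of $A,A'$ is non-zero, or $y\neq0$ and $B\neq0$, or $z\neq0$ and $C\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the identity
\begin{equation}\label{partial}
\frac{x-y}{x^2-z^2}\cdot\frac{x+y}{y^2-z^2}=\frac1{y^2-z^2}-\frac1{x^2-z^2}.
\end{equation}
Expand the two factors on the left in powers of $z$, and truncate modulo $z^{16}$:
$$
A_0=\frac{x-y}{x^2-z^2}\left(1-\frac{z^{16}}{x^{16}}\right)=(x-y)\sum_{i=0}^7\frac{z^{2i}}{x^{2i+2}},
\qquad
B_0=(x+y)\sum_{i=0}^7\frac{z^{2i}}{y^{2i+2}} .
$$
Let $E$ be the sum of those terms of $A_0B_0$ in which both $x$ and $y$ have negative exponent. These exponents are at least $-16$. The expansion of the right side of (\ref{partial}) has no such terms, so $z^{16}$ divides $E$. Now define
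$$
A=A_0+\frac{y^{26}z^5}{x^{32}},\qquad
B=B_0-\frac{x^{32}E}{y^{26}z^5},\qquad
C=\frac{(x^2-z^2)(y^2-z^2)}{z^5},\qquad
A'=\frac{y^{42}z^5}{x^{48}} .
$$
Each has degree $-1$. In every term of $B-B_0$, the exponents of $x$, $y$ and $z$ are at least $16$, $-42$ and $11$, respectively. So all four lie in the stated rings.

For (1), we have
$$
AB=(A_0B_0-E)+\frac{y^{26}z^5}{x^{32}}\,B_0+A_0\,(B-B_0).
$$
The first summand is simple by the definition of $E$. The second has no negative powers of $y$, the third has no negative powers of $x$, and none has negative powers of $z$. Next,
$$
A_0C=(x-y)(y^2-z^2)\left(\frac1{z^5}-\frac{z^{11}}{x^{16}}\right)
$$
is simple, and similarly so is $B_0C$. Since $z^5$ divides $A-A_0$, $B-B_0$ and $A'$, it follows that $AC$, $BC$ and $A'C$ are simple. Finally, $A'B$ has no negative powers of $y$ or $z$.

For (2), note first that $A'\neq0$ wherever $xyz\neq0$. On the line $z=0$, we have $A=\frac{x-y}{x^2}$ and $B=\frac{x+y}{y^2}$, which suffices because $p$ is odd. If $y=0$ and $z\neq0$, then $C\neq0$ unless $x^2=z^2$, and in that case $A=\frac8x\neq0$. Likewise, if $x=0$ and $z\neq0$, then $C\neq0$ unless $y^2=z^2$, and in that case $B=\frac8y\neq0$.
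\end{proof}

\begin{proof}[Proof of Theorem \ref{squarezero}]
Substitute $x^2,y^2,z^2$ for $x,y,z$ in the four Laurent polynomials of Lemma \ref{laurent}, keeping the same names. They now have degree $-2$ and exponents at least $-96$, and both properties persist. Let
$$
I=\langle x^QA,\ x^QA',\ y^QB,\ z^QC\rangle .
$$
The generators are forms of degree $Q-2$, and by property (2) they have no common zero in $\mathbb P^2$. The first two are divisible by $x^{Q-96}$. Since $2(Q-96)\geq Q$, their squares and their product lie in $\langle x^Q\rangle$. In the same way, the squares of the last two lie in $\langle y^Q\rangle$ and $\langle z^Q\rangle$. The five remaining products lie in $\m^{[Q]}$ by property (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
Let $Q=p^e$ and $d=Q-1$, and take $I$ as in Theorem \ref{squarezero}. The forms of degree $d$ in $I$ are spanned by products of linear forms with the members of a base point free linear system, so they define a closed embedding of $\mathbb P^2$. By Bertini's theorem, a general such form $f$ defines a smooth curve. Since $f^2\in\m^{[Q]}$, we have $\fpt(f)\leq\frac2Q$. On the other hand, Corollary \ref{rounded}, with $c=3$ and $pq=Q$, gives
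$$
\fpt(f)\geq\min\left\{\frac pQ,\ \frac1Q\left\lceil\frac{Q+4}{Q-1}\right\rceil\right\}=\frac2Q .
$$

Now suppose $Q=p$, and let $h$ be the sum of $p-2$ copies of $f$ in disjoint sets of variables. There are $3(p-2)=3(d-1)$ variables in all. Because $p\nmid d$, Euler's formula shows that the partial derivatives of $f$ vanish simultaneously only at the origin. The same is then true for $h$, so $h$ defines a smooth projective hypersurface. Each term in the multinomial expansion of $h^{p-1}$ contains the square of some copy of $f$. Hence $h^{p-1}\in\m^{[p]}$, and $\fpt(h)\leq\frac{p-1}p<1$.
\end{proof}

{\small
\begin{thebibliography}{HNWZ16}

\bibitem[Bai25]{Bai}
B.~Baily, \emph{On lower bounds for the $F$-pure threshold of equigenerated ideals}, arXiv:2506.18891.

\bibitem[BS15]{BS}
B.~Bhatt and A.~K. Singh, \emph{The $F$-pure threshold of a Calabi--Yau hypersurface}, Math. Ann. \textbf{362} (2015), 551--567.

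\bibitem[BMS08]{BMS1}
M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[BMS09]{BMS2}
M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6549--6565.

\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Can16]{Can}
E.~Canton, \emph{A note on injectivity of Frobenius on local cohomology of global complete intersections}, arXiv:1602.05669.

\bibitem[CP99]{CP}
M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

\bibitem[dFEM03]{dFEM}
T.~de~Fernex, L.~Ein, and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003), 219--236.

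\bibitem[Fed83]{Fed}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[HNWZ16]{HNWZ}
D.~J. Hern\'andez, L.~N\'u\~nez-Betancourt, E.~E. Witt, and W.~Zhang, \emph{$F$-pure thresholds of homogeneous polynomials}, Michigan Math. J. \textbf{65} (2016), 57--87.

\bibitem[KKP+20]{KKP}
Z.~Kadyrsizova, J.~Kenkel, J.~Page, J.~Singh, K.~E. Smith, A.~Vraciu, and E.~E. Witt, \emph{Lower bounds on the $F$-pure threshold and extremal singularities}, arXiv:2009.13679.

\bibitem[KLZ10]{KLZ}
M.~Katzman, G.~Lyubeznik, and W.~Zhang, \emph{An upper bound on the number of $F$-jumping coefficients of a principal ideal}, arXiv:1010.1890.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[SS75]{SS}
G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

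\bibitem[Svo26]{Svo}
Y.~Svoray, \emph{Bounds on the $F$-pure threshold of isolated hypersurface singularities}, arXiv:2606.04014.

\end{thebibliography}
}

\end{document}
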